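# Vertex-degree thresholds for tight Hamilton cycles in uniformly dense 3-graphs below density 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(d)$ be the minimum vertex-degree threshold for tight Hamilton cycles in 3-graphs of uniform density $d$. Lin, Wang and Zhou determined $h(d)$ for $d>1/3$ and asked for the remaining values. We determine $h(d)$ for all $d\ge1/4$. The function jumps at $1/4$, at $0.3176\ldots$ and at $1/3$. We also prove that $h(1/9)=1/2$, and we determine $h(d)$ on $(0,1/9]$ up to an error that is $O(d^3)$ and always less than $0.0008$.

## 1. Introduction

An $n$-vertex 3-graph $H$ is *$(n,d,\mu)$-dense* if
$$e_H(X,Y,Z)\ge d|X||Y||Z|-\mu n^3\qquad\text{for all }X,Y,Z\subseteq V(H),$$
where $e_H$ counts the ordered triples in $X\times Y\times Z$ that form edges. A *tight Hamilton cycle* is a cyclic ordering of $V(H)$ in which any three consecutive vertices form an edge.

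Let $h(d)$ be the infimum of all $\alpha$ for which there exist $\mu>0$ and $n_0$ such that every $(n,d,\mu)$-dense 3-graph with $n\ge n_0$ and minimum vertex degree $\delta_1(H)\ge\alpha\binom{n-1}2$ has a tight Hamilton cycle.

**Previous results.**

- Reiher, Rödl, Ruciński, Schacht and Szemerédi [9] showed that the threshold without a density assumption is $5/9$. Thus $h(d)\le5/9$.
- Lin, Wang and Zhou [7] proved that $h(d)=\frac12\bigl(1-\sqrt{(4d-1)/3}\bigr)$ for $d>1/3$, answering a question of Araújo, Piga and Schacht [1]. For $d\le1/3$ they recorded the bounds $1/3\le h(d)\le5/9$ and asked for the true value.
- Chen, Han and Liu [2] showed that $h(d)\to5/9$ as $d\to0$.
- Shu [10] determined the analogous *codegree* threshold for all densities; see also [2, 7].

To our knowledge, no value of $h$ on $(0,1/3]$ was known, nor any upper bound there below $5/9$.

**New results.** Let $\kappa\approx0.3177$ be the real root of $\kappa=(1-\kappa)^3$, and put
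$$\sigma(d)=\frac{1+4d+4(1-d)^3}{9},\qquad \gamma(d)=\frac1{(\sqrt{1-d}+\sqrt{2d})^2},\qquad \ell(d)=1-\frac4{9(1-d)}.$$

**Theorem 1.**
$$h(d)=\begin{cases}7/16,& d=1/4,\\ \sigma(d),&1/4<d\le\kappa,\\ \gamma(d),&\kappa<d\le1/3.\end{cases}$$

Together with [7], this determines $h$ on $[1/4,1]$. The threshold drops from $7/16$ to $59/144$ at $d=1/4$, from about $0.3935$ to about $0.3796$ at $d=\kappa$, and from $3/8$ to $1/3$ at $d=1/3$.

**Theorem 2.** *For $0<d\le1/9$,*
$$\ell(d)-\frac{4d^3}{9(1-d)^2}\le h(d)\le\ell(d).$$
*For $1/9\le d\le1/4$ we have $\max\{\ell(d),7/16\}\le h(d)\le1/2$. In particular, $h(1/9)=1/2$.*

Thus $h(d)=\frac59-\frac49d-\frac49d^2+O(d^3)$, and every fixed positive density lowers the threshold below $5/9$. We do not determine the exact value on $(0,1/9)$, where our bounds differ by at most $1/1296$, or on $(1/9,1/4)$, where they differ by at most $1/16$.

Following [7], we colour pairs by their tight components and apply the Hamilton frameworks of Lang and Sanhueza-Matamala [6]. The weighted clique theorem of [7] needs $d\ge1/3$. We replace it by an analysis of a vertex of maximum degree in a limit of the colouring (Section 5). For $d\le\kappa$ the largest component need not be uniformly dense, so a separate argument is needed to find a perfect fractional matching in it (Section 7).

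## 2. Notation and elementary facts

Throughout, $0<d\le1/3$ and $p=1-d$. We usually omit the argument $d$. Let $g$ be the value claimed in Theorem 1 if $1/4\le d\le1/3$, and let $g=\ell$ if $d\le1/9$. Define the convex functions
$$G(s)=(1-s)^2+\Bigl(2-\frac1p\Bigr)s^2,\qquad F(\beta)=G(\sqrt{p\beta})=1-2\sqrt{p\beta}+(3p-1)\beta .$$
Direct calculation gives
$$G(2/3)=G\Bigl(\frac2{6-9d}\Bigr)=\ell,\qquad G(2p/3)=\sigma+\frac49d^3,\qquad F(\gamma)=\gamma, \tag{1}$$
and, for $0<\beta\le1$,
$$F(\beta)\le\beta\iff\beta\ge\gamma,\qquad F(\beta)\le1-\beta\iff\beta\le1-\ell. \tag{2}$$
We also have
$$\max\{\gamma,\ell,3/8\}\le g\le7/16\qquad(1/4\le d\le1/3). \tag{3}$$
Indeed, $\sigma$ and $\gamma$ are convex and decreasing on this interval. At its endpoints, the tangent to $\sigma$ at $1/4$ takes the values $59/144>20-8\sqrt6=\gamma(1/4)$ and $83/216>3/8=\gamma(1/3)$. Hence $7/16>\sigma\ge\gamma\ge3/8$. Moreover, $\sigma-\ell=4d(1-p^2-p^3)/(9p)>0$. Finally, if $d>\kappa$ then $p<0.7$, so $\ell<3/8$.

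## 3. Lower bounds

In each construction the vertex set is split into $A$ and $B$. Pairs are coloured red or blue independently, with probabilities depending on their parts.

Recolouring a pair changes $e_H(X,Y,Z)$ by $O(n)$. It changes $\deg(v)$ by $O(n)$ if the pair contains $v$, and by $O(1)$ otherwise. By the bounded differences inequality and a union bound, with high probability all these quantities are within $o(n^3)$ and $o(n^2)$, respectively, of their expectations. So it suffices to compute expectations. Red and blue edges will never share a pair, so every tight cycle is monochromatic.

For the first two constructions, fix $0<a<1$ and let $|A|=\lfloor an\rfloor+1$. Colour pairs inside $A$ blue with probability $p$, and colour all remaining pairs red. Let $H_0$ consist of the monochromatic triangles. The types $AAA,AAB,ABB,BBB$ have densities $p^3+d^3,d,1,1$. All are at least $d$, since $d\le1/3$. The normalised degrees are $G(pa)$ in $A$ and $1-pa^2$ in $B$. This colouring is used for the codegree problem in [7, 10].

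**(I) An extra vertex**, as in [1]. Add to $H_0$ a vertex whose link is the blue graph, and call its edges blue. Red edges miss this vertex and blue edges miss $B$. Hence
$$h(d)\ge\min\{G(pa),\,pa^2,\,1-pa^2\}.$$
Taking $pa^2=\gamma$ gives $h\ge\gamma$ on $[1/4,1/3]$. Taking $a=2/(3p)$ gives $h\ge\ell$ on $[1/9,1/4]$.

**(II) A space barrier**, as in [7, 10]. Let $d\le\kappa$ and $a\ge2/3$, and delete from $H_0$ the red triangles inside $A$. The type $AAA$ still has density $p^3\ge d$. Blue edges miss $B$. Every red edge meets $B$, and $|B|<n/3$, so there is no red Hamilton cycle either. Hence
$$h(d)\ge\min\{G(pa)-a^2d^3,\,1-pa^2\}.$$
Taking $a=2/3$ gives $h\ge\sigma$. Taking $a=2/(3p)$ gives $h\ge\ell-4d^3/(9p^2)$.

**(III) Two cliques.** Let $A$ and $B$ be as equal in size as possible. Colour pairs in $A$ blue, pairs in $B$ red, and crossing pairs uniformly at random. Take all monochromatic triangles. The four types have densities $1,\frac14,\frac14,1$, and all normalised degrees are $7/16$. Every blue edge has at least two vertices in $A$, so a blue Hamilton cycle would need $|A|\ge2n/3$. Red is symmetric. Hence $h(d)\ge7/16$ for $d\le1/4$.

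This proves all the lower bounds. Since $h$ is nonincreasing and $\ell(1/9)=1/2$, it remains to prove $h\le g$ on $(0,1/9]\cup[1/4,1/3]$.

## 4. Reduction to a limit problem

A *tight component* is a class of edges under the equivalence relation generated by sharing a pair. Its *shadow* $\partial C$ is the set of pairs covered by its edges. Distinct components have disjoint shadows. A *perfect fractional matching* is a nonnegative edge weighting with total weight one at every vertex of the host 3-graph. A *closed walk of order $m$* is a homomorphic image of the tight cycle on $m$ vertices.

**Proposition 3.** *Let $d\in(0,1/9]\cup[1/4,1/3]$ and $\alpha>g$. There exist $\mu'>0$ and $s_0$ with the following property. If $s\ge s_0$ and $H$ is $(s,d,\mu')$-dense with $\delta_1(H)\ge\alpha\binom{s-1}2$, then any tight component $C$ with largest shadow satisfies:*

- (i) $|\partial C|\ge0.55\binom s2$;
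- (ii) *$C$ has a closed walk of order $1$ modulo $3$;*
- (iii) *$C$ has a perfect fractional matching.*

### 4.1. Proposition 3 implies the upper bounds

We use two known results, in the forms stated in [7, §2].

**Embedding** [6, Theorem 3.5]. Let $s\ge6$ and let $\mathcal P$ be a family of $s$-vertex 3-graphs. Suppose each $J\in\mathcal P$ has a chosen spanning tight component $C(J)$ satisfying (ii) and (iii). Suppose also that $C(J)\cup C(J')$ is tightly connected whenever $J,J'\in\mathcal P$ arise by deleting different vertices from one $(s+1)$-vertex 3-graph. Let $H$ be sufficiently large, and suppose that for each 6-set of vertices, at least a $1-s^{-2}$ fraction of the $s$-sets containing it induce members of $\mathcal P$. Then $H$ has a tight Hamilton cycle.

**Inheritance** [5, Lemma 8.1], [6, Lemma 4.3]. Given $d,\alpha,\varepsilon,\mu'>0$, choose $s$ large, then $\mu$ small, then $n$ large. Let $H$ be $(n,d,\mu)$-dense with $\delta_1(H)\ge(\alpha+\varepsilon)\binom{n-1}2$. For each 6-set, all but an $e^{-s^{1/6}}+e^{-\sqrt s}$ fraction of the $s$-sets containing it induce $(s,d,\mu')$-dense 3-graphs with $\delta_1\ge\alpha\binom{s-1}2$.

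Take $s$ large and let $\mathcal P$ be the family of 3-graphs in Proposition 3. By (iii), the chosen components are spanning. By (i), the shadows of $C(J)$ and $C(J')$ share a pair, so $C(J)\cup C(J')$ is tightly connected. The two results give $h(d)\le\alpha+\varepsilon$ for all $\alpha>g$ and $\varepsilon>0$, as required.

### 4.2. Certificates for failure

Suppose Proposition 3 is false. Then there are $(n_k,d,o(1))$-dense 3-graphs $H_k$, with $n_k\to\infty$ and $\delta_1(H_k)\ge\alpha\binom{n_k-1}2$, whose largest components $C_k$ all fail the same property.

**If (ii) fails,** some pairs of $\partial C_k$ can be oriented so that every edge of $C_k$ has the form $xyz$ with $x\to y$, $x\to z$ and $yz$ unoriented. This is due to Kamčev, Letzter and Pokrovskiy [4]; here is a short proof.

Form the digraph on ordered shadow pairs with arcs $(x,y)\to(y,z)$ for $xyz\in C_k$. Every closed walk has length divisible by 3, since a closed walk of length $2$ modulo $3$ could be traversed twice. Every arc lies in a directed triangle, so weak components are strongly connected. Hence there is a labelling $\pi$ by $\mathbb Z_3$ that increases by one along every arc. The antisymmetric function $\psi(x,y)=\pi(x,y)-\pi(y,x)$ increases by two along every arc. Orienting $x\to y$ when $\psi(x,y)=1$ gives the required orientation.

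**If (iii) fails,** Farkas' lemma gives a vertex weighting $q$ with negative total and with nonnegative sum on every edge of $C_k$. Scale it so that $\min q=-1$, and put $c_k=\min\{1,(q+1)/3\}$. Then $c_k$ takes values in $[0,1]$, has minimum $0$ and average less than $1/3$, and has sum at least $1$ on every edge of $C_k$.

### 4.3. Passing to the limit

Represent the vertices of $H_k$ by a partition of $\Omega=[0,1]$ into sets of equal measure. Graphs and digraphs then become *kernels*, that is, measurable maps $\Omega^2\to[0,1]$. We write $|S|$ for measure, $W_{xy}$ for $W(x,y)$, and
$$T_W(x,y,z)=W_{xy}W_{xz}W_{yz}.$$
For symmetric $W$ we use the standard bound $\int T_W\le(\int W^2)^{3/2}$.

We apply the Lovász–Szegedy compactness theorem [8] in its simultaneous form. Given countably many kernels for each $k$, not necessarily symmetric, one can pass to a subsequence and apply one measure-preserving relabelling for each $k$ so that all the kernels converge in cut norm. The usual proof applies: take nested partitions of bounded size, the $j$th being weakly $1/j$-regular for the first $j$ kernels; make all part sizes and densities converge; and use martingale convergence.

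Apply this to the component shadows, listed in nonincreasing order of size and padded with empty graphs, and to the certificate from §4.2 if there is one. We encode $c_k$ as the kernel $(x,y)\mapsto c_k(x)$, for which cut convergence means $L^1$ convergence of $c_k$. The shadows converge to symmetric kernels $W_1,W_2,\ldots$ with $\sum_iW_i\le1$.

Passing to a further subsequence, the edge indicators of $H_k$ and $C_k$ converge weak-* to functions $\varphi$ and $\rho$ on $\Omega^3$. Almost everywhere,
$$\varphi\ge d,\qquad\iint\varphi(x,y,z)\,dy\,dz\ge\alpha,\qquad\rho\le T_{W_1},\qquad\varphi-\rho\le\sum_{i\ge2}T_{W_i}\le T_{1-W_1}. \tag{4}$$
The first two statements follow by testing on boxes. The others follow from the triangle counting lemma, since the shadows of index greater than $L$ have total triangle density at most $L^{-1/2}$.

From now on, pointwise statements hold almost everywhere. A point or tuple is *typical* if it avoids the exceptional null sets of the statements in use and of their Fubini sections.

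## 5. The dominant component

For a symmetric kernel $w$ put $\Phi=T_w+T_{1-w}$. Call $w$ *admissible* if $\Phi\ge d$ and $\iint\Phi(x,y,z)\,dy\,dz\ge\alpha$ almost everywhere. By (4), every $W_i$ and every $1-W_i$ is admissible.

For admissible $w$ define
$$u=w-\tfrac12,\quad D(x)=\int w_{xy}\,dy,\quad\beta=\int D,\quad\Delta=\operatorname{ess\,sup}D,\quad M(x)=\int w_{xy}D(y)\,dy .$$
Note that $M(x)\le\Delta D(x)$. For $\Phi=\Phi(x,y,z)$ we have
$$\Phi=(1-w_{xy})(1-w_{xz})+w_{yz}(w_{xy}+w_{xz}-1)=\tfrac14+u_{xy}u_{xz}+u_{yz}(u_{xy}+u_{xz}), \tag{5}$$
$$\Phi\le w_{xz}w_{yz}+(1-w_{xz})(1-w_{xy}),\qquad\Phi\le\max\{w_{xz},1-w_{xy}\}. \tag{6}$$
Integrating (5), as in Goodman's count of monochromatic triangles, gives
$$\alpha\le(1-D(x))^2-\beta+2M(x). \tag{7}$$
Choose typical points $x_j$ with $D(x_j)\to\Delta$ such that the rows $w(x_j,\cdot)$ converge weak-* to a function $f$. Then $\int f=\Delta$ and
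$$M_*:=\int fD=\lim M(x_j)\le\Delta^2,\qquad\alpha\le(1-\Delta)^2-\beta+2M_*. \tag{8}$$

### 5.1. Densities between 1/4 and 1/3

**Lemma 4.** *Let $1/4\le d\le1/3$ and let $w$ be admissible. Then one of $w,1-w$ is at most $p$ almost everywhere and has integral less than $g$.*

*Proof.* We first show that, for typical triples,
$$w_{xy}>p\quad\Longrightarrow\quad u_{xz}+u_{yz}\ge0. \tag{9}$$
By (5), $(u_{xz}+u_{yz})(u_{xz}+u_{xy})=\Phi-\frac14+u_{xz}^2\ge0$. If the first factor is negative, then $w_{xz}\le1-w_{xy}<d$, and (6) gives $\Phi<d$. This proves (9). If equality holds in (9), then $\Phi=\frac14-u_{xz}^2$, so $d=1/4$ and $u_{xz}=u_{yz}=0$.

*Step 1: one of $w,1-w$ is at most $p$.* Suppose that $E_+=\{w>p\}$ and $E_-=\{w<d\}$ both have positive measure. Take typical $(x,x')\in E_+$ and $(z,z')\in E_-$. By (9), applied to $w$ and to $1-w$, the sum $u_{xz}+u_{x'z}+u_{xz'}+u_{x'z'}$ is both nonnegative and nonpositive. Hence $d=1/4$ and all four terms vanish.

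For typical $v$, the inequality $\Phi(x,z,v)\ge1/4$ now says that $u_{xv}u_{zv}\ge0$. The same holds with $x'$ or $z'$ substituted. These four products sum to $(u_{xv}+u_{x'v})(u_{zv}+u_{z'v})$, which is nonpositive by (9). Thus $u_{xv}u_{zv}=0$.

Let $S_\pm$ be the set of points whose section in $E_\pm$ has positive measure. Let $V_\pm$ be the set of $v$ for which $u(\cdot,v)$ is not almost everywhere zero on $S_\pm$. Up to null sets, $E_\pm\subseteq S_\pm^2$ and $S_\pm\subseteq V_\pm$, and we have just shown that $V_+$ and $V_-$ are disjoint. By symmetry assume $|V_+|\le1/2$, and put $Y=V_+\setminus S_+$. Then $|u|\le1/4$ on $Y\times\Omega$, and $u=0$ on $S_+\times V_+^c$.

For typical $x\in S_+$, (5) gives the following upper bounds.

| location of $y,z$ | $S_+,S_+$ | $S_+,Y$ | $Y,Y$ | $Y,V_+^c$ | otherwise |
|---|---|---|---|---|---|
| $\Phi(x,y,z)-1/4$ | $3/4$ | $5/16$ | $3/16$ | $1/16$ | $0$ |

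With $s=|S_+|$ and $t=|Y|$, it follows that
$$\alpha-\tfrac14\le\tfrac34s^2+\tfrac58st+\tfrac3{16}t^2+\tfrac18t(1-s-t).$$
The right side increases with $s$. At $s=\frac12-t$ it is convex in $t\in[0,\frac12]$, with endpoint values $3/16$ and $5/64$. So $\alpha\le7/16=g$, a contradiction.

*Step 2: if $w\le p$, then $\beta\notin[g,1-g]$.* Otherwise $\Delta\ge\beta>1/3$, and (8) gives
$$\alpha\le(1-\Delta)^2-\beta+2\min\{\Delta^2,p\beta\}.$$
As a function of $\Delta$, the right side increases on $[1/3,\sqrt{p\beta}]$ and decreases on $[\sqrt{p\beta},1]$. So $\alpha\le F(\beta)$. By (2) and (3), both $F(g)$ and $F(1-g)$ are at most $g$. Convexity gives $\alpha\le g$, a contradiction.

*Step 3.* By Step 1 we may assume $w\le p$. If $\beta<g$ we are done. Otherwise $\beta>1-g$, and we replace $w$ by $1-w$. Now $w\ge d$ and $\beta<g$, and it remains to show that $w\le p$.

If this fails, integrating (9) over $z$ shows that $D(x)\ge1/2$ on a set of positive measure. Since $D\ge d$, we have $M(x)\le dD(x)+\beta-d$. For such $x$, (7) yields
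$$\alpha\le\beta+(1-D(x))(1-D(x)-2d)\le\beta<g,$$
a contradiction. ∎

### 5.2. Densities at most 1/9

**Lemma 5.** *Let $d\le1/9$ and let $w$ be admissible with $\beta\le1/2$. Then $\Delta<2/(6-9d)$.*

*Proof.* Recall that $\alpha>\ell\ge1/2$. Suppose $\Delta\ge2/(6-9d)$. By (1) and convexity,
$$G(\min\{\Delta,2/3\})\le\ell. \tag{10}$$
With $f$ as in (8), put
$$\xi=1-\Delta,\qquad\delta=\operatorname{ess\,inf}D,\qquad J=\int(1-f)D,\qquad\eta=M_*-p\beta=d\beta-J.$$
Then (8) reads
$$\alpha\le\xi^2+\beta-2J=\xi^2+(2-1/p)M_*+\eta/p. \tag{11}$$
Since $J\ge\xi\delta$ and $\alpha>\beta$, we get $\xi>2\delta$. Applying (7) with $D(x)\to\delta$ gives
$$\alpha\le(1-\delta)^2-\beta+2\Delta\delta=1-\beta-\delta(2\xi-\delta)\le1-\beta-\tfrac32\xi\delta. \tag{12}$$
In particular, $p\beta<p(1-\ell)=4/9$.

If $\eta\le0$, then $M_*\le\min\{\Delta^2,4/9\}$, and (10) and (11) give $\alpha\le\ell$. Hence $\eta>0$. For large $j$ the row $w(x_j,\cdot)$ therefore exceeds $p$ on a set of positive measure. By the second bound in (6), that row is at least $d$ almost everywhere. Thus $f\ge d$.

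Take $x=x_j$ in the first bound in (6), multiply by $D(y)$, integrate over $y$, and let $j\to\infty$. This gives $d\beta\le f(z)M(z)+(1-f(z))J$. Consequently
$$\Delta D(z)\ge J+\eta/f(z)\ge d\beta. \tag{13}$$
Put $Q=\int(1-f)/f$ and $\theta=J/(d\beta)$. Jensen's inequality gives $Q\ge\xi/\Delta>0$. Multiplying the first inequality in (13) by $1-f(z)$ and integrating gives $(1-2\xi)J\ge\eta Q$. Hence
$$\xi<\tfrac12,\qquad\theta\ge\frac Q{Q+1-2\xi}. \tag{14}$$

We need a second bound on $Q$. For $0<s\le1$,
$$\min\{s,1-s\}\ge\frac{(1-s)(5s-1)}{4s},$$
because $s\le1$ and $(3s-1)^2\ge0$. Since $(2s-1)_+=s-\min\{s,1-s\}$, (8) gives
$$\tfrac12<\xi^2+\int(2f-1)D\le\xi^2+\Delta^2-\tfrac14\Delta(5\xi-Q).$$
This rearranges to
$$Q>13\xi-\frac2{1-\xi}. \tag{15}$$

*Case 1: $1/3\le\xi<1/2$.* By (15), $Q\ge4/3$. So $\theta\ge4/5$ and $\eta\le d\beta/5$. Also $\beta<\Delta^2/p\le3\Delta/4$, whence
$$\Delta^2-M_*=\int f(\Delta-D)\ge d(\Delta-\beta)\ge d\beta/3.$$
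Since $2p-1\ge7/9$, (11) and (10) give
$$\alpha\le G(\Delta)+\frac{d\beta}p\Bigl(\frac15-\frac7{27}\Bigr)\le\ell,$$
a contradiction.

*Case 2: $\xi\le1/3$.* Put $K=2\theta/\xi^2+3/(2\xi\Delta)$. We claim that
$$p\beta\ge7/18\qquad\text{and}\qquad K\ge83/4. \tag{16}$$

If $\xi\le1/4$, then (11) gives $\beta\ge7/16$, so $p\beta\ge7/18$. By (14) and $Q\ge\xi/\Delta$,
$$K\ge\frac2{\xi(1-2\xi+2\xi^2)}+\frac3{2\xi(1-\xi)}\ge\frac{64}5+8>\frac{83}4,$$
since both denominators increase with $\xi$.

If $1/4\le\xi\le1/3$, then (15) and concavity give $Q\ge9\xi-5/3$. Hence $\theta\ge(27\xi-5)/(21\xi-2)$. This function is concave, with endpoint values $7/13$ and $4/5$. Therefore $\theta\ge1/2$ and $\theta\ge7\xi^2$. The latter gives $K\ge14+27/4=83/4$. The former and (11) give
$$p\beta\ge\beta-2J\ge\ell-1/9\ge7/18.$$
This proves (16), and so $p\beta K>8$.

Now add (11) and (12), and use $\delta\ge d\beta/\Delta$ from (13). Since $8d\le p$,
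$$2\alpha\le1+\xi^2(1-d\beta K)\le1+\xi^2\Bigl(1-\frac{8d}p\Bigr)\le1+\frac19\Bigl(1-\frac{8d}p\Bigr)=2\ell,$$
a contradiction. ∎

### 5.3. Selecting the component

**Corollary 6.** *Let $w=1-W_1$.*

- (a) *If $1/4\le d\le1/3$, then $w\le p$ and $\beta<g\le7/16$.*
- (b) *If $d\le1/9$, then $\Delta\le\frac13+\frac35d\le\frac25$.*

*Proof.* (a) Suppose every $W_i$ satisfies $W_i\le p$ and $\int W_i<g$. Since $p\le3/4$ and $\sum W_i\le1$, we have $\sum W_i^2\le5/8$ pointwise. Hence
$$\alpha\le\sum_i\int T_{W_i}\le\sum_i\Bigl(\int W_i^2\Bigr)^{3/2}\le\tfrac58\sqrt{3g/4}<g,$$
where the last step uses $g\ge3/8$. This is impossible. By Lemma 4, some $1-W_i$ has the stated properties. Then $\int W_i>1/2$, so $i=1$.

(b) Let $D_i$ be the degree function of $W_i$. By (4), $\sum_iD_i(x)^2\ge\alpha>1/2$. As $\sum_iD_i\le1$, some $D_i$ exceeds $1/2$ on a set of positive measure. Lemma 5 forces $\int W_i>1/2$, so $i=1$. Now apply Lemma 5 to $1-W_1$, and note that $\frac2{6-9d}=\frac13+\frac d{2-3d}\le\frac13+\frac35d$. ∎

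**For the rest of the paper, $w=1-W_1$.** In both ranges $\beta<\alpha$ and $\int W_1\ge9/16$. In particular, the components $C_k$ cannot all fail (i).

## 6. Aperiodicity

Suppose that all $C_k$ fail (ii). Let $O$ be the limit of the orientations from §4.2, and let $B_{xy}=1-w_{xy}-O_{xy}-O_{yx}\ge0$ be the limit of the unoriented shadow pairs. By the counting lemma and (4),
$$d\le\varphi(x,y,z)\le T_w(x,y,z)+O_{xy}O_{xz}B_{yz}+O_{yx}O_{yz}B_{xz}+O_{zx}O_{zy}B_{xy}. \tag{17}$$

**The case $d\le1/9$.** Let $o(x)$ and $i(x)$ be the out-degree and in-degree in $O$, and let $b(x)$ be the degree in $B$. Then $D+o+i+b=1$. Since $\int o\le1/2$, some typical $x$ has $o(x)\le1/2$. Also $D(x)\le2/5$. Integrating (17) at this $x$ gives
$$\alpha\le D^2+o^2+2ib\le\tfrac12(D+o+i+b)=\tfrac12,$$
a contradiction.

**The case $d\ge1/4$.** Consider the probability vectors $v(x,y)=(w_{xy},B_{xy},O_{xy},O_{yx})$. For typical $(x,y)$, the vector $v(x,y)=(\omega,b,i,o)$ belongs to the essential range of $v(\cdot,y)$. Choose independent random points $z_1,z_2,\ldots$, with $z_j$ uniform on the set where $v(\cdot,y)$ is within $1/j$ of this vector. Almost surely (17) holds for all triples of distinct points among $y,z_1,z_2,\ldots$.

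By Ramsey's theorem there are arbitrarily large $j<k<l$ for which $v(z_j,z_k)$, $v(z_j,z_l)$ and $v(z_k,z_l)$ are arbitrarily close to one another. Let $(\theta,b',s,t)$ be a common limit point. Applying (17) to $z_jz_kz_l$ and to $z_jz_ky$ gives
$$\tfrac14\le\theta^3+b'(s^2+st+t^2),\qquad\tfrac14\le\theta\omega^2+b'o^2+(s+t)ib.$$
The first inequality forces $\theta>0$, because $b'(1-b')^2\le4/27$. Since $ib\le1/4$, the second then shows that $\omega<1/2$ implies $o>1/2$.

So $O_{yx}>1/2$ almost everywhere on $\{w_{xy}<1/2\}$. By symmetry $O_{xy}>1/2$ there as well. This set has positive measure because $\beta<1/2$, which contradicts $O_{xy}+O_{yx}\le1$.

## 7. The perfect fractional matching

Suppose that all $C_k$ fail (iii), and let $c$ be the $L^1$ limit of the functions $c_k$. Then $\int c\le1/3$, and $\rho=0$ wherever $c(x)+c(y)+c(z)<1$.

An edge $vxy\in H_k\setminus C_k$ has $xy\notin\partial C_k$. So every vertex lies in at least $(\alpha-\beta-o(1))\binom{n_k}2$ edges of $C_k$. Apply this to a vertex with $c_k=0$. Each of these edges contains a vertex with $c_k\ge1/2$, so $\{c\ge1/2\}$ has positive measure. Hence $c_0=\operatorname{ess\,inf}c<1/3$.

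Replace $c$ by $\min\{1,(c-c_0)/(1-3c_0)\}$. We now have $0\le c\le1$, $\operatorname{ess\,inf}c=0$ and $\int c\le1/3$. By (4),
$$c(x)+c(y)+c(z)<1\quad\Longrightarrow\quad\rho=0\ \text{ and }\ d\le\varphi\le T_w\ \text{ at }(x,y,z). \tag{18}$$

### 7.1. The case $1/4\le d\le1/3$

Let $N=\{c<1/3\}$ and $A=\{c<1\}$. Put $m=|N|>0$ and $a=|A|=\frac23+t$. From $\frac13(a-m)+(1-a)\le\int c\le\frac13$ we get
$$t\ge0,\qquad m\ge\tfrac23-2t,\qquad|A\setminus N|\le3t. \tag{19}$$
On $N^3$, (18) gives $d\le T_w\le p^3$, so $d\le\kappa$. Therefore $\alpha>g\ge\sigma\ge\sigma(1/3)>0.39$.

**Claim.** *We have $w\ge1/2$ on $N\times A$.*

*Proof.* On a triple as in (18), any two of the three weights have product at least $d/p\ge1/3$. In particular $w\ge1/\sqrt3$ on $N^2$, so $u>1/16$ there.

Given typical $y,z\in A$, choose typical $x,x'$ with $c(x)$ and $c(x')$ so small that (18) applies to $xx'y$ and $xx'z$. Then $u_{xy}+u_{x'y}>0$ and $u_{xz}+u_{x'z}>0$. After possibly swapping $x$ and $x'$, the number $s=u_{xy}+u_{xz}$ lies in $(0,1/2]$. By (5), $0\le s^2/4+su_{yz}$. Thus $u\ge-1/8$ on $A^2$.

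Now take typical $x,x'\in N$ and $y\in A$, and put $s=u_{xy}+u_{x'y}\ge-1/4$. If $s<0$, then $0\le s^2/4+su_{xx'}$ gives $u_{xx'}\le1/16$, which is false. So $u_{xy}+u_{x'y}\ge0$ for almost all $(x,x',y)\in N\times N\times A$, and the claim follows. ∎

Choose a typical $x\in N$ for which $\int_N(p-w_{xy})\,dy$ is at most its average over $x\in N$. Write $f=w(x,\cdot)$ and
$$D=\int f,\qquad E=\int_Af,\qquad v_1=\int_N(p-f),\qquad v_2=\int_{A\setminus N}(p-f).$$
Thus $\iint_{N^2}(p-w)\ge mv_1$.

By (7), $\alpha\le(1-D)^2+(2p-1)\beta$. Since $\beta<\alpha$, we get $(1-D)^2>2d\alpha>0.195$. Together with the claim, this gives
$$a/2\le E\le D<0.56.$$

We now bound $\varphi(x,y,z)-(1-f(y))(1-f(z))$ in three regions, using (4) and (5).

- **Outside $A^2$** it is at most $p(f(y)+f(z)-1)_+\le(2-1/p)f(y)f(z)$. By convexity in each variable, the last inequality need only be checked at the corners of $[0,p]^2$.
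- **On $A^2$** it is at most $p(f(y)+f(z)-1)$, by the claim.
- **On $N^2$** we have $\varphi\le T_w$. This improves the preceding bound by
$$(p-w_{yz})f(y)f(z)+d(1-f(y))(1-f(z))\ge\frac dp(p-w_{yz})+d^3.$$

The function $G$ decreases on $[0,3/5]$, so
$$(1-D)^2+(2-1/p)(D^2-E^2)=G(D)-G(E)+(1-E)^2\le(1-E)^2.$$
Integrating the three bounds therefore gives
$$\alpha\le(1-E)^2+pa(2E-a)-\frac dp\,mv_1-d^3m^2. \tag{20}$$

If $a\ge4/5$, then $E\in[0.4,0.56]$, and (20) gives
$$\alpha\le(1-E)^2+\tfrac35\bigl(2E-\tfrac45\bigr)\le\max\{0.36,\,0.3856\}<0.39,$$
a contradiction. Hence $0\le t\le2/15$.

Put $v=v_1+v_2=pa-E$. Then
$$(1-E)^2+pa(2E-a)=G(pa)+(2-4pa+v)v.$$
Since $v\le(p-\frac12)a$ and $p\ge2/3$,
$$2-4pa+v\le2-(3p+\tfrac12)a\le2d-\tfrac13-\tfrac52t=:\lambda.$$
By (19) and $(1-2d)(1-3d)\ge0$,
$$\frac dp\,m\ge\frac{2d}{3p}-t\ge2d-\frac13-t\ge\lambda.$$
So the total contribution of $v_1$ to (20) is nonpositive. Also $v_2\le3t(p-\frac12)$ and $m^2\ge\frac49-\frac83t$, by (19). Using $G(2p/3)=\sigma+\frac49d^3$, we obtain $\alpha\le\sigma+t\Psi(t)$, where
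$$\Psi(t)=p\Bigl((3p-1)\bigl(\tfrac43+t\bigr)-2\Bigr)+3\bigl(p-\tfrac12\bigr)\bigl(2d-\tfrac13-\tfrac52t\bigr)_++\tfrac83d^3.$$
The function $\Psi$ is convex, and
$$\Psi(0)=\frac{1-4d}6-2d^2+\frac83d^3<0,\qquad\Psi(2/15)\le-\frac p6+\frac8{81}<0.$$
Thus $\alpha\le\sigma$, a contradiction.

### 7.2. The case $d\le1/9$

The Erdős–Gallai theorem [3] states that an $n$-vertex graph with matching number at most $k$ has at most $\max\{\binom{2k+1}2,\binom k2+k(n-k)\}$ edges. A fractional vertex cover bounds the matching number. Sampling points therefore gives the following consequence.

> If $q\ge0$ has integral $\nu$ on a measure space of total mass $R'$, then $\{(y,z):q(y)+q(z)\ge1\}$ has product measure at most $\max\{4\nu^2,\,2R'\nu-\nu^2\}$.

Fix a small $\varepsilon>0$ and typical $x,x'$ with $c(x),c(x')<\varepsilon$. Put
$$f=w(x,\cdot),\quad D=\int f,\quad R=1-D\ge\tfrac35,\quad A=\{c<1-2\varepsilon\},\quad t=1-|A|\le\tfrac13+O(\varepsilon).$$
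By (18), $f(z)w_{x'z}\ge d$ for $z\in A$. Thus $f\ge d$ on $A$. By Cauchy–Schwarz and Corollary 6(b), $d|A|^2\le\frac25D$. For small $\varepsilon$ we therefore have
$$d\le D\le\tfrac13+\tfrac35d\le\tfrac25. \tag{21}$$

For typical $y$ we have $\int(1-w_{yz})f(z)\,dz\ge d(|A|-\frac25)$. Hence
$$\iint T_w(x,y,z)\,dy\,dz\le D^2-dD\bigl(\tfrac35-t\bigr). \tag{22}$$

To bound the contribution of $\rho$, use the measure $(1-f(y))\,dy$, which has total mass $R$. In this measure, let $\tau\le t$ be the mass of $\Omega\setminus A$, and let $\nu$ be the integral of $q=c/(1-2\varepsilon)$ over $A$. Then $\nu\le p(\frac13-t)+O(\varepsilon)$. We have $\rho(x,y,z)\le(1-f(y))(1-f(z))$, and by (18) it vanishes unless $q(y)+q(z)\ge1$. Applying the Erdős–Gallai bound on $A$ gives
$$\iint\rho(x,y,z)\,dy\,dz\le2R\tau-\tau^2+\max\{4\nu^2,\,2(R-\tau)\nu-\nu^2\}. \tag{23}$$

If the second term attains the maximum, the right side of (23) equals
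$$2R(\tau+\nu)-(\tau+\nu)^2\le\tfrac23R-\tfrac19+O(\varepsilon).$$
Otherwise it is at most $2Rt-t^2+4p^2(\frac13-t)^2+O(\varepsilon)$. The sum of this expression and the right side of (22) is convex in $t$, so it suffices to consider $t=0$ and $t=1/3$. In all cases, (4) gives
$$\alpha\le\max\Bigl\{\tfrac59-\tfrac23D+D^2,\ \ \tfrac49p^2+D\bigl(D-\tfrac35d\bigr)\Bigr\}+O(\varepsilon).$$

The first expression is convex in $D$, and it is at most $\frac59-\frac d2$ at both $D=d$ and $D=2/5$. By (21), the second is at most $\frac49p^2+\frac19+\frac d5\le\frac59-\frac d2$. Letting $\varepsilon\to0$ gives
$$\alpha\le\frac59-\frac d2\le\frac59-\frac{4d}{9p}=\ell,$$
a contradiction.

Thus none of (i), (ii), (iii) can fail along the sequence $H_k$. This proves Proposition 3, and with it Theorems 1 and 2. ∎
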